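\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbb G}
\newcommand{\ii}{\mathrm i}

\title{\bf Rate of Convergence of the Lee--Yang Zeros of Classical and Quantum Ferromagnets to the Curie--Weiss Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a symmetric $N\times N$ matrix with zero diagonal, entries in $[0,\delta]$ and all row sums equal to $\beta$. We compare the distribution of the Lee--Yang zeros of the ferromagnet with couplings $J$ to the Curie--Weiss law with parameter $\beta$. For the Ising model we prove that the Kolmogorov distance is $O(\delta)$, uniformly in $N$, at every temperature including the critical one. On \emph{every} $d$-regular graph the distance has the exact order $d^{-1}$. For spin-$\frac12$ XXZ ferromagnets, including the isotropic Heisenberg model, and $\beta\ne1$, we obtain the bound $O(\delta\log\delta^{-1})$ for the zeros and for the free energy. For the free energy this order is best possible.
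\end{abstract}

\section{Introduction}

Lee and Yang \cite{LY} showed that the zeros of the partition function of an Ising ferromagnet lie on a circle, and that their distribution determines the equation of state. Asano \cite{Asano} and Suzuki and Fisher \cite{SF} extended the circle theorem to quantum ferromagnets. The distribution itself is understood in few cases, among them the Cayley tree \cite{CHJR}, lattice models at very low temperature \cite{BBCKK}, and the complete graph, whose limit law was described by Kabluchko \cite{Kab}. In this paper we determine how close the zeros on an arbitrary regular graph of large degree $d$ are to that law.

For the Ising model, weak convergence follows from the universality of the mean-field free energy \cite{BM} and Vitali's theorem. For real fields the general error bound of Augeri \cite{Aug} is $O(d^{-1/2})$ per site. For quantum systems, product-state approximations have errors which are fractional powers of $d^{-1}$, see \cite{BH,Ber}. The mean-field bounds of Biskup and Chayes \cite{BC} rest on reflection positivity, which is available neither on general graphs nor for the quantum Heisenberg ferromagnet. All these estimates concern real fields, whereas the zeros are resolved only by complex fields close to the imaginary axis. We know of no earlier rate of convergence for the zeros on general regular graphs.

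Fix $\beta>0$ and consider a symmetric matrix $J=(J_{ij})_{i,j=1}^N$ such that
\begin{equation}\label{J}
J_{ii}=0,\qquad 0\le J_{ij}\le\delta,\qquad \sum_{j}J_{ij}=\beta\quad\text{for all }i.
\end{equation}
The basic example is $\beta/d$ times the adjacency matrix of a $d$-regular graph, with $\delta=\beta/d$. For $u\in[-1,1]$ define, in terms of Pauli matrices on $(\mathbb C^2)^{\otimes N}$,
\[
H=-\sum_{i<j}J_{ij}\big(\sigma_i^z\sigma_j^z+u(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)\big),\qquad
S=\sum_i\sigma_i^z,\qquad Z(h)=\Tr e^{-H+hS}.
\]
Thus $u=0$ is the Ising model and $u=1$ is the Heisenberg ferromagnet. The operators $H$ and $S$ commute, and the circle theorem gives
\[
Z(h)=e^{N\beta/2+Nh}\prod_{k=1}^N\big(1-e^{-2(h-\ii\theta_k)}\big),\qquad\theta_k\in\mathbb R/\pi\mathbb Z .
\]
Let $\mu=N^{-1}\sum_k\delta_{\theta_k}$ be the distribution of the zeros.

For $\re h>0$ the map $\zeta\mapsto\tanh(h+\beta\zeta)$ sends the right half-plane into a compact subset of itself. Hence the Curie--Weiss equation
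\begin{equation}\label{CW}
M=\tanh(h+\beta M),\qquad \re M>0,
\end{equation}
has a unique solution $M=M(h)$. It is analytic and $\ii\pi$-periodic, and tends to $1$ as $\re h\to\infty$. By Herglotz's theorem, $M(h)=\int\coth(h-\ii t)\,d\nu(t)$ for a probability measure $\nu$ on $\mathbb R/\pi\mathbb Z$, which we call the \emph{Curie--Weiss law}. The critical value of the parameter is $\beta=1$. The quantity to be estimated is
\[
\Delta:=\sup_I|\mu(I)-\nu(I)|,
\]
where $I$ runs over all arcs of $\mathbb R/\pi\mathbb Z$.

\begin{thm}\label{main}
Let $u=0$ and assume \eqref{J}. There is a constant $C=C(\beta)$, bounded on compact subsets of $(0,\infty)$, such that
\[
e^{-4\beta}N^{-1}\Tr J^2\le\Delta\le C\delta .
\]
In particular, $\beta^2e^{-4\beta}d^{-1}\le\Delta\le C\beta d^{-1}$ for every $d$-regular graph.
\end{thm}

\begin{thm}\label{quantum}
Let $|u|\le1$, $\beta\ne1$, and assume \eqref{J}. There is a constant $C=C(\beta)$ such that
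\[
\Delta\le C\delta\log(2+\delta^{-1}).
\]
\end{thm}

For real $h$ let $F(h)=N^{-1}\log Z(h)$, and let
\[
F_*(h)=\max_{|m|\le1}\Big\{hm+\frac{\beta m^2}2-\frac{1+m}2\log\frac{1+m}2-\frac{1-m}2\log\frac{1-m}2\Big\}
\]
be the mean-field pressure.

\begin{cor}\label{free}
Under the conditions of Theorem \ref{main} or Theorem \ref{quantum},
\[
\sup_{h\in\mathbb R}|F(h)-F_*(h)|\le C(\beta)\,\delta\log(2+\delta^{-1}).
\]
For $u=1$ and $\beta>1$ this order is attained on complete graphs.
\end{cor}

\begin{rem}
The bounds do not involve $N$, so they pass to thermodynamic limits. They cover, for instance, the nearest-neighbour models on $\mathbb Z^d$ as limits of tori, and Kac interactions in any fixed dimension. For $u\ne0$ we do not treat $\beta=1$, and we do not know whether the logarithm in Theorem \ref{quantum} is needed.
\end{rem}

We extend $F$ and $F_*$ analytically to $\re h>0$ by
\begin{equation}\label{Fdef}
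F(h)=\frac\beta2+h+\int\log\big(1-e^{-2(h-\ii t)}\big)\,d\mu(t),
\end{equation}
and by the same formula with $\nu$ in place of $\mu$. Then $F_*'=M$ and $F'=m:=N^{-1}\sum_im_i$, where
\[
m_i(h)=Z(h)^{-1}\Tr\big(\sigma_i^ze^{-H+hS}\big)
\]
is the local magnetization. Throughout the paper we write
\[
h=\eta+\ii\theta,\qquad\rho=\re M(h),\qquad\eps=\delta/\eta,\qquad a=1-M(h)^2 .
\]
For a constant $K\ge1$ introduce the region
\[
\G:=\{h=\eta+\ii\theta:\ 0<\eta\le1,\ \eta\rho\ge K\delta\}.
\]
By Lemma \ref{cw} we have $\beta|a|<1$, so we may define
\[
\Psi(h):=-\frac1{2N}\Tr\big(\log(1-aJ)+aJ\big).
\]
The results above are consequences of the following local law.

\begin{thm}\label{local}
Assume \eqref{J}, and let $u=0$ or $\beta\neq1$. There are positive constants $K$, $C$, $\delta_0$, depending only on $\beta$, such that for $\delta\le\delta_0$ and $h\in\G$
\begin{equation}\label{loc1}
\Big(\frac1N\sum_i|m_i(h)-M(h)|^2\Big)^{1/2}\le\frac{C\delta}{\eta}.
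\end{equation}
If $u=0$, then moreover
\begin{equation}\label{loc2}
|m(h)-M(h)-\Psi'(h)|\le\frac{C\delta^2}{\eta^2\rho}.
\end{equation}
\end{thm}

The letters $c,C$ denote positive constants depending only on $\beta$, unless stated otherwise. For $u=0$ they depend only on an upper and a positive lower bound for $\beta$.

\tableofcontents

\section{Sketch of the Proof}

\noindent{\bf 1.} The magnetization $m$ plays the part of a Stieltjes transform of $\mu$. In Section \ref{smooth} we bound $\Delta$ by its integrals along horizontal half-lines, which stop at the distance from the imaginary axis where $\eta\rho=K\delta$. The bound \eqref{loc1} alone costs a logarithm in this integral. To remove it we show that the leading error is a derivative, namely $\Psi'$, and that $\im\Psi=O(\delta)$. Stopping the contour at a distance adapted to the limiting density, and exploiting a derivative in the leading error, are techniques which G\"otze and Tikhomirov \cite{GT} used for sample covariance matrices.

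\medskip\noindent{\bf 2.} In Sections \ref{secI} and \ref{secQ} we remove one spin and derive an approximate Curie--Weiss equation for the vector $(m_i)$. Its leading correction is a reaction term of Thouless--Anderson--Palmer type \cite{TAP}. For complex $h$ there is no probability measure, and hence no concentration inequality. Instead we use that the field acting on the removed spin has positive real part on a disc of radius of order $\eps^{-1}$. Bounds on correlations from zero-freeness go back to Lebowitz and Penrose \cite{LP}; see also \cite{CLV}. In the quantum case we apply this idea to each term of a Dyson series.

\medskip\noindent{\bf 3.} In Section \ref{secU} we use contraction in the hyperbolic metric, as is done for quadratic vector equations in \cite{AEK}. Near an edge of the support of $\nu$ this does not reach the boundary of $\G$. We cross the remaining distance with Harnack's inequality in $\eta$, as in \cite{CMS,GT}, and obtain a rough uniform bound.

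\medskip\noindent{\bf 4.} The rough bound fixes the sign of $\im m_i$. In Section \ref{secL} this gives a coercivity estimate in $\ell^2$ which needs no spectral gap of $J$ and yields \eqref{loc1}. Differentiating the approximate equation then gives \eqref{loc2}. The facts about Lee--Yang matrices, functions with positive real part and the function $M$ are proved in the Appendix.

\section{Bounds for the Distance Between Zero Distributions via Magnetizations}\label{smooth}

The following is a periodic form of Pleijel's inequality \cite{Pl}.

\begin{prop}\label{pleijel}
For any choice of $\eta=\eta(\theta)>0$, with $h=\eta+\ii\theta$,
\[
\Delta\le\frac2\pi\sup_\theta\Big\{|\im(F-F_*)(h)|+\eta|m(h)-M(h)|+\frac\pi2\eta\big(\re m(h)+\re M(h)\big)\Big\}.
\]
\end{prop}

\begin{proof}
Put $\mathcal N(\theta)=\lim_{\eta\downarrow0}\im F(\eta+\ii\theta)$, and define $\mathcal N_*$ likewise. For $0<\theta-t<\pi$ we have $\im\log(1-e^{-2\ii(\theta-t)})=\frac\pi2-(\theta-t)$. So, by \eqref{Fdef}, the increment of $\mathcal N/\pi$ over an arc is the $\mu$-measure of that arc, with endpoints counted with weight $\frac12$. Hence $\Delta\le\frac2\pi\sup|\mathcal N-\mathcal N_*|$.

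For real $y$,
\[
\Big|\int_0^\eta\im\frac1{s+\ii y}\,ds-\im\frac{\eta}{\eta+\ii y}\Big|\le\frac\pi2\re\frac{\eta}{\eta+\ii y}.
\]
Indeed, for $y\neq0$ and $\tan\alpha=\eta/|y|$ this reads $\alpha-\sin\alpha\cos\alpha\le\frac\pi2\sin^2\alpha$, and the ratio of the two sides increases on $(0,\frac\pi2]$. Sum this inequality according to $\coth\zeta=\sum_k(\zeta+\ii\pi k)^{-1}$ and integrate with respect to $\mu$. We get
\[
|\im F(h)-\mathcal N(\theta)-\eta\im m(h)|\le\frac\pi2\eta\re m(h).
\]
The same holds for $F_*$, $\mathcal N_*$ and $M$, and the claim follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quantum}}

\subsection{The Upper Bounds}

Since $\Delta\le1$, we may assume that $\delta$ is small. By Lemmas \ref{harnack} and \ref{cw}, the product $\eta\rho$ is nondecreasing in $\eta$, tends to $0$ as $\eta\downarrow0$, and is at least $\tanh1$ at $\eta=1$. So for each $\theta$ there is $\eta_0\in(0,1)$ with $\eta_0\rho=K\delta$, and $\eta+\ii\theta\in\G$ for $\eta_0\le\eta\le1$. As $\rho\le C$, we have $\eta_0\ge c\delta$.

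Take $\eta=\eta_0$ in Proposition \ref{pleijel}. By \eqref{loc1} the last two terms are $O(\delta)$. Thus
\begin{equation}\label{red}
\Delta\le C\delta+\sup_\theta|\im(F-F_*)(\eta_0+\ii\theta)|.
\end{equation}

The functions $F-F_*$ and $\Psi$, and their derivatives, are analytic functions of $q=e^{-2h}$ in the unit disc and vanish at $q=0$. By the Schwarz lemma, a bound for such a function on the line $\eta=1$ holds for $\eta\ge1$ with the additional factor $e^{2-2\eta}$. Integrating \eqref{loc1} from $+\infty$ we therefore get
\begin{equation}\label{logb}
|(F-F_*)(\eta+\ii\theta)|\le C\delta\log(2+\delta^{-1}),\qquad\eta\ge\eta_0 .
\end{equation}
Together with \eqref{red} this proves Theorem \ref{quantum}.

Now let $u=0$. By \eqref{qmono}, $\re M(\eta+\ii\theta)\ge c\re M(\eta_0+\ii\theta)$ for $\eta_0\le\eta\le1$. Integrating \eqref{loc2} gives
\[
|(F-F_*-\Psi)(\eta_0+\ii\theta)|\le\frac{C\delta^2}{\eta_0\re M(\eta_0+\ii\theta)}+C\delta^2\le C\delta .
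\]
The eigenvalues of $J$ lie in $[-\beta,\beta]$, and $|\im(\log(1-\zeta)+\zeta)|\le C|\zeta|^2$ for $|\zeta|<1$. Hence
\[
|\im\Psi|\le C|a|^2N^{-1}\Tr J^2\le C\delta .
\]
By \eqref{red}, the upper bound of Theorem \ref{main} follows.

\subsection{The Lower Bound}

Let $u=0$. Counting configurations with at most two negative spins, we find
\[
e^{-N\beta/2-Nh}Z(h)=1+Ne^{-2\beta}q+e^{-4\beta}\sum_{i<j}e^{4J_{ij}}q^2+O(q^3).
\]
So the coefficient of $q^2$ in $F-h$ is
\[
e^{-4\beta}\Big(\frac1{2N}\sum_{i\ne j}(e^{4J_{ij}}-1)-\frac12\Big).
\]
From \eqref{CW}, $M=1-2e^{-2\beta}q+(2-8\beta)e^{-4\beta}q^2+O(q^3)$. Hence the corresponding coefficient of $F_*-h$ is $e^{-4\beta}(2\beta-\frac12)$. By \eqref{Fdef} the two coefficients equal $-\frac12\int e^{4\ii t}d\mu$ and $-\frac12\int e^{4\ii t}d\nu$. Therefore
\[
\int\cos4t\;d(\nu-\mu)=\frac{e^{-4\beta}}N\sum_{i\ne j}\big(e^{4J_{ij}}-1-4J_{ij}\big)\ge8e^{-4\beta}N^{-1}\Tr J^2 .
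\]
The total variation of $\cos4t$ on $\mathbb R/\pi\mathbb Z$ is $8$, so the left side is at most $8\Delta$. \qed

\section{Proof of Corollary \ref{free}}

Both $F$ and $F_*$ differ from $\log(2\cosh h)$ by at most $3\beta/2$, so we may assume that $\delta$ is small. Both functions are even and convex. Take $\theta=0$. For $h\ge\eta_0$ the claim is \eqref{logb}. For $0\le h\le\eta_0$ we have, by \eqref{loc1},
\[
0\le F(\eta_0)-F(h)\le\eta_0m(\eta_0)\le C\delta,
\]
and the same bound holds for $F_*$. This proves the estimate.

Let now $u=1$, $\beta>1$ and $J_{ij}=\beta/(N-1)$ for $i\ne j$. Decomposing according to the total spin $\ell$, we get
\[
Z(0)=\sum_\ell\frac{(2\ell+1)^2}{N/2+\ell+1}\binom N{N/2+\ell}\exp\Big(\frac{\beta(4\ell(\ell+1)-3N)}{2(N-1)}\Big).
\]
The exponent is $2\beta\ell^2/N+O(1)$. The maximum defining $F_*(0)$ is attained on $[0,1]$ at a single point $m_0\in(0,1)$, and it is nondegenerate. By Stirling's formula the sum is dominated by the terms with $\ell=m_0N/2+O(\sqrt N)$, each of order $N^{1/2}e^{NF_*(0)}$. Thus
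\[
F(0)-F_*(0)=N^{-1}\big(\log N+O(1)\big),
\]
which is of order $\delta\log\delta^{-1}$. \qed

\section{The Cavity Estimates}

For a vector of fields $\mathbf h$ with $\re h_j>0$ put
\[
Z(\mathbf h)=\Tr\big(e^{-H}e^{\sum_jh_j\sigma_j^z}\big),\qquad m_i=\partial_i\log Z,\qquad\chi_{ik}=\partial_km_i ,
\]
where $\partial_k=\partial/\partial h_k$. The superscript $(i)$ refers to the system with spin $i$ deleted. By Corollary \ref{disc} all $m_j$ and $m_j^{(i)}$ are analytic and have positive real part. Let $J_i$ be the $i$-th row of $J$, and put
\[
(Jm)_i=\sum_jJ_{ij}m_j,\qquad r_i=\re(Jm)_i,\qquad b_i=\sum_jJ_{ij}m_j^{(i)} .
\]
When no argument is shown, all $h_j$ equal $h$. Lemma \ref{harnack}(a), applied along complex lines with unimodular direction coordinates, gives
\begin{equation}\label{rows}
\sum_k|\chi_{ik}|\le2\eta^{-1}\re m_i,\qquad\text{and hence}\qquad|(J\chi J)_{ii}|\le2\eps r_i .
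\end{equation}
In the next two lemmas the constants may also depend on $K_0$.

\subsection{The Key Lemma for the Ising Model}\label{secI}

\begin{lem}\label{key}
Let $u=0$, $|m_i|\le K_0$ and $\eps\le\eps_0(K_0)$. There is a function $e_i$, analytic near $(h,\dots,h)$, such that
\begin{equation}\label{tap}
m_i=\tanh\big(h_i+(Jm)_i-e_i\big),
\end{equation}
and at the point $(h,\dots,h)$
\begin{align}
|e_i|+|b_i-(Jm)_i|+\eta\sum_k|\partial_ke_i|&\le C\eps(|m_i|+\eps)r_i,\label{e1}\\
|e_i-m_i(J\chi J)_{ii}|&\le C\eps^2r_i.\label{e2}
\end{align}
\end{lem}

\begin{proof}
Let $\mathbf h$ belong to the polydisc $\mathcal P=\{\max_k|h_k-h|\le\eta/2\}$. The function
\[
f(s)=b_i(\mathbf h+sJ_i)=\frac d{ds}\log Z^{(i)}(\mathbf h+sJ_i)
\]
is analytic with positive real part for $|s|<1/(2\eps)$. Summing over the value of spin $i$, we have
\[
Z(\mathbf h)=e^{h_i}Z^{(i)}(\mathbf h+J_i)+e^{-h_i}Z^{(i)}(\mathbf h-J_i).
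\]
Differentiating this identity gives
\[
m_i=\tanh\Big(h_i+\frac12\int_{-1}^1f(s)\,ds\Big),\qquad
(Jm)_i=\frac{f(1)+f(-1)}2+m_i\,\frac{f(1)-f(-1)}2 .
\]
So \eqref{tap} holds with $e_i=(Jm)_i-\frac12\int_{-1}^1f$.

Let $r$ be the value of $\re b_i$ at the centre of $\mathcal P$. By Lemma \ref{harnack}(a), on $\mathcal P$ we have $\re b_i\le3r$, and $|m_i|$ is at most three times its central value. The same lemma bounds the $k$-th Taylor coefficient of $f$, $k\geq 1$, by $6(2\eps)^kr$. Therefore, uniformly on $\mathcal P$,
\begin{equation}\label{expand}
(Jm)_i-b_i=m_if'(0)+O(\eps^2r),\qquad e_i=m_if'(0)+O(\eps^2r),\qquad|f'(0)|\le12\eps r .
\end{equation}
In particular $r_i=r(1+O(\eps))$ at the centre. Now \eqref{e1} follows from \eqref{expand} and Cauchy's estimate on $\mathcal P$.

Finally, restrict $(Jm)_i-b_i$ to the points $(h,\dots,h)+sJ_i$ with $|s|\le1/(2\eps)$, which lie in $\mathcal P$. This function of $s$ is $O(\eps r)$, so its derivative at $s=0$ is $O(\eps^2r)$. That derivative equals $(J\chi J)_{ii}-f'(0)$, with $f$ taken at the centre. By \eqref{expand} this proves \eqref{e2}.
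\end{proof}

\subsection{The Key Lemma for Quantum Spins}\label{secQ}

\begin{lem}\label{keyQ}
Let $|u|\le1$, $\eta\le1$, $|m_i|\le K_0$, $|b_i|\le K_0$ and $\eps\le\eps_0(K_0)$. Then \eqref{tap} holds at $(h,\dots,h)$ with a number $e_i$ such that
\[
|e_i|+|b_i-(Jm)_i|\le C\eps r_i .
\]
\end{lem}

\begin{proof}
Write $b=b_i$, $r=\re b$, $H'=H^{(i)}$ and $S'=S-\sigma_i^z$, and let $\Tr'$ be the trace over all spins except $i$. With $\sigma^\pm=(\sigma^x\pm\ii\sigma^y)/2$ and $B^p=\sum_jJ_{ij}\sigma_j^p$,
\begin{equation}\label{split}
-H=-H'+\sigma_i^zB^z+2u\sigma_i^+B^-+2u\sigma_i^-B^+ .
\end{equation}
For a word $p\in\{z,+,-\}^n$ and numbers $t_k\ge0$ with sum $1$ define
\[
\mathfrak m(p,t)=\frac1{Z^{(i)}}\Tr'\big(e^{-t_1H'}B^{p_1}\cdots e^{-t_nH'}B^{p_n}e^{hS'}\big).
\]
Let $\mathbf 1_p$ equal $1$ if all letters of $p$ are $z$, and $0$ otherwise. We claim that
\begin{equation}\label{mom}
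|\mathfrak m(p,t)-b^n\mathbf 1_p|\le C^n(1+n\eps)^n\,\eps r .
\end{equation}

To prove this we distribute half of the real part of the field among the $n$ insertions. Put $\kappa=\eta/(2n)$ and
\[
W(s)=\frac1{Z^{(i)}}\Tr'\Big(\prod_{k=1}^n\big[e^{-t_kH'}e^{\kappa S'}e^{s_kB^{p_k}}\big]\,e^{(\eta/2+\ii\theta)S'}\Big),\qquad s\in\mathbb C^n .
\]
Then $W(0)=1$. Since $e^{\kappa S'}B^\pm=e^{\pm2\kappa}B^\pm e^{\kappa S'}$, the derivative $\partial_{s_1}\cdots\partial_{s_n}W(0)$ equals $\mathfrak m(p,t)$ times a factor in $[e^{-n},e^n]$. This factor is $1$ when $\mathbf 1_p=1$.

Let $\max_k|s_k|<R:=1/(2n\eps)$, so that $|s_k|J_{ij}\le\kappa$. By Lemma \ref{LYlem} the product in $W$ is a Lee--Yang matrix, and so $W(s)\ne0$.

Fix $k$, and let $W[O]$ denote the same trace with an operator $O$ inserted just after $e^{s_kB^{p_k}}$. Let $Y$ be one of the four matrices $\sigma^z\pm\ii\sigma^x$, $\sigma^z\pm\ii\sigma^y$, and let $Y_j$ be its copy at site $j$. By Lemma \ref{LYlem} again, $W+\tau W[Y_j]\ne0$ whenever $\re\tau\ge0$. Hence $\re(W[Y_j]/W)\ge0$.

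At $s=0$ all other factors in the trace commute with each other and with $S'$. So the transverse part of $Y_j$ contributes nothing, and $W[Y_j]=m_j^{(i)}$. Thus $\sum_jJ_{ij}W[Y_j]/W$ has nonnegative real part on the polydisc of radius $R$, and equals $b$ at the origin.

Each $\sigma^{p_k}$ is a fixed linear combination of the four matrices $Y$, and $\partial_{s_k}\log W=W[B^{p_k}]/W$. Lemma \ref{harnack}(a) therefore gives, for $\max_l|s_l|\le R_0:=\min(1,R/2)$,
\[
\big|\partial_{s_k}\log W-b\,\mathbf 1\{p_k=z\}\big|\le Cn\eps R_0r .
\]
Integrating, we obtain
\[
W(s)=\exp\Big(b\sum_{k:\,p_k=z}s_k+\Omega(s)\Big),\qquad|\Omega|\le Cn^2\eps R_0^2r\le C\min(n,\,n^2\eps r).
\]
So $W$ differs from $\exp(b\sum_{p_k=z}s_k)$ by at most $C^n\eps r$ on this polydisc. Cauchy's estimate and $R_0^{-1}\le1+4n\eps$ now give \eqref{mom}.

Let $P_\pm$ be the projections onto $\sigma_i^z=\pm1$, and put
\[
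Z_\pm=\Tr(P_\pm e^{-H}e^{hS}),\qquad Z_\pm'=\Tr(B^zP_\pm e^{-H}e^{hS}).
\]
Expand $e^{-H}$ in the Dyson series associated with \eqref{split}. The $n$-th term of $e^{\mp h}Z_\pm/Z^{(i)}$ is an integral, over a simplex of volume $1/n!$, of a linear combination of the $3^n$ numbers $\mathfrak m(p,t)$. The coefficients are bounded by $2^n$, and that of the word $z\cdots z$ is $(\pm1)^n$. The same is true for $Z'_\pm$, with one more letter $z$ in front of each word.

The series $\sum_nC^{n}(1+n\eps)^{n}/(n-1)!$ is bounded for small $\eps$. Hence \eqref{mom} yields
\[
Z_\pm=e^{\pm h}Z^{(i)}\big(e^{\pm b}+O(\eps r)\big),\qquad Z'_\pm=e^{\pm h}Z^{(i)}\big(be^{\pm b}+O(\eps r)\big).
\]
The first relation gives
\[
m_i=\frac{Z_+-Z_-}{Z_++Z_-}=\tanh\big(h+b+O(\eps r)\big),\qquad|Z^{(i)}|\le C|Z_+|=\tfrac C2|1+m_i|\,|Z|\le C|Z| .
\]
The second then gives $(Jm)_i=(Z'_++Z'_-)/Z=b+O(\eps r)$. In particular $r_i=r(1+O(\eps))$, and the lemma follows.
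\end{proof}

\subsection{Uniform Bounds for the Local Magnetizations}\label{secU}

From now on $u=0$ or $\beta\ne1$. The constant $K$ will be taken large and then $\delta_0$ small. The constants $c,C$ do not depend on $K$. Put
\[
\gamma=\frac\eta\rho+\rho^2,\qquad\varkappa=\frac{\eps|M|}\gamma .
\]
By Lemma \ref{cw}, $\gamma\le C$, and on $\G$
\begin{equation}\label{small}
\eps\le\rho/K\le|M|/K\le C/K .
\end{equation}
Suppose that $h\in\G$, $|m_i|\le C|M|$ and $|b_i|\le C$. Then \eqref{tap} holds, and
\begin{equation}\label{both}
|e_i|+|b_i-(Jm)_i|\le C\eps(|M|+\gamma)r_i .
\end{equation}
For $u=0$ this follows from Lemma \ref{key}. For $\beta\ne1$ it follows from Lemma \ref{keyQ} and \eqref{noncrit}.

\begin{lem}\label{unif}
There is a constant $\varkappa_0>0$ such that the following holds for $h\in\G$ and all $i$.
\begin{itemize}
\item[(a)] If $\varkappa\le\varkappa_0$, then $|m_i-M|+|b_i-\beta M|\le C\rho(\varkappa+\eps)$.
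\item[(b)] In all cases, $|m_i-M|+|b_i-\beta M|\le C\eps|M|/\rho\le C|M|/K$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\mathsf d$ be the hyperbolic distance on the right half-plane, with length element $|d\zeta|/\re\zeta$. Put
\[
D_1=\max_i\mathsf d(m_i,M),\qquad D=\max\big(D_1,\max_i\mathsf d(b_i/\beta,M)\big).
\]
Suppose first that $D\le2$ at some point of $\G$. Then $|m_i|+|b_i|\le C|M|$, so \eqref{both} applies. Hyperbolic balls are Euclidean discs, and therefore $\mathsf d((Jm)_i/\beta,M)\le D_1$.

The map $\Phi(\zeta)=\tanh(h+\beta\zeta)$ fixes $M$. At the point $\zeta$ it multiplies hyperbolic lengths by
\[
\frac{|\Phi'(\zeta)|\re\zeta}{\re\Phi(\zeta)}=\Big(1-\frac\eta{\xi'}\Big)\frac{2\xi'}{\sinh2\xi'},\qquad\xi'=\eta+\beta\re\zeta .
\]
On the ball of radius $2$ about $M$ we have $c\rho\le\xi'\le C\rho$, so this factor is at most $1-c\gamma$. Since $\tanh$ does not increase hyperbolic distances, \eqref{tap} and \eqref{both} give
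\[
\mathsf d\big(m_i,\Phi((Jm)_i/\beta)\big)\le C|e_i|/r_i\le C\eps(|M|+\gamma).
\]
Thus $D_1\le(1-c\gamma)D_1+C\eps(|M|+\gamma)$, that is, $D_1\le C(\varkappa+\eps)$. Using \eqref{both} once more for $b_i$, we conclude that
\begin{equation}\label{boot}
D\le2\quad\text{implies}\quad D\le C(\varkappa+\eps).
\end{equation}

The segment from $h$ to $1+\ii\theta$ lies in $\G$. By Lemma \ref{harnack}(b) and \eqref{qmono}, on this segment $|M|/\eta$ does not exceed its value at $h$, and $\gamma\ge c\gamma(h)$. Hence $\varkappa\le C\varkappa(h)$ there. So the bound in \eqref{boot} is less than $1$ on the whole segment, if $\varkappa_0$ is small and $K$ is large.

At $\eta=1$ the points $m_i$, $b_i/\beta$ and $M$ lie in the disc with diameter $[\tanh1,\coth1]$, whence $D\le1$. By continuity $D\le1$ on the segment, and \eqref{boot} proves (a).

(b) If $\varkappa\le\varkappa_0$, use (a) together with $\gamma\ge\rho^2$ and $\rho^2\le C|M|$.

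Otherwise, since $\varkappa(1+\ii\theta)\le C\delta$, there is a point $\tilde h=\tilde\eta+\ii\theta$ with $\eta<\tilde\eta<1$ and $\varkappa(\tilde h)=\varkappa_0$. Write $\tilde M=M(\tilde h)$ and $\tilde\rho=\re\tilde M$. Then $\tilde\eta\tilde\rho^2\le\delta|\tilde M|/\varkappa_0$, and $\tilde\rho\ge c\rho$ by \eqref{qmono}.

Let $f$ be one of the functions $m_i$, $b_i/\beta$, $M$. By (a), $|f(\tilde h)-\tilde M|\le C\tilde\rho$, and so $\re f(\tilde h)\le C\tilde\rho$. Lemma \ref{harnack}(b) gives
\[
|f(h)-\tilde M|\le\frac{C\tilde\eta\tilde\rho}\eta\le\frac{C\delta|\tilde M|}{\eta\tilde\rho}\le\frac{C\eps|\tilde M|}\rho .
\]
The case $f=M$ and \eqref{small} show that $|\tilde M|\le2|M|$ for large $K$. The triangle inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{secL}

Let $h\in\G$. Put $\Lambda_i=m_i-M$, $v=1/a$ and $w=h+\beta M$, and write $\|y\|^2=N^{-1}\sum_i|y_i|^2$. By Lemma \ref{unif}(b), the bound \eqref{both} holds for all $i$.

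By Lemma \ref{cw}, $M$ is at distance at least $c$ from $\pm1$. Let $L$ be the branch of $\operatorname{artanh}$ near $M$ with $L(M)=w$. The numbers $L(m_i)$ and $h+(Jm)_i-e_i$ have the same hyperbolic tangent, and both lie within $C/K$ of $w$. They therefore coincide, and
\begin{equation}\label{eq}
L(m_i)-L(M)=(J\Lambda)_i-e_i,\qquad L'(\zeta)=\frac1{1-\zeta^2}.
\end{equation}

\subsection{Estimation of $\|\Lambda\|$}

If $|\im M|\le\rho$, then $|\Lambda_i|\le C\eps$ by Lemma \ref{unif}(b). If $|M|\le\gamma$, then $\varkappa\le\eps\le\varkappa_0$, and the same bound follows from Lemma \ref{unif}(a).

In the remaining case $|\im M|\ge|M|/\sqrt2$, and \eqref{both} gives $|e_i|\le C\eps|M|r_i$. The left side of \eqref{eq} equals $v_i\Lambda_i$, where
\[
v_i=\int_0^1L'(M+t\Lambda_i)\,dt,\qquad\im L'(\zeta)=\frac{2\re\zeta\,\im\zeta}{|1-\zeta^2|^2}.
\]
At $\zeta=M+t\Lambda_i$ we have $\re\zeta\ge(1-t)\rho$. By Lemma \ref{unif}(b), $\im\zeta$ has the sign of $\im M$ and modulus at least $|M|/2$. Hence all $\im v_i$ have the same sign, and $|\im v_i|\ge c\rho|M|$.

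Multiply \eqref{eq} by $\overline{\Lambda_i}$, average over $i$ and take imaginary parts. The term with $J$ drops out, because $J$ is real and symmetric. We obtain
\[
c\rho|M|\,\|\Lambda\|^2\le C\eps|M|\,\|\Lambda\|\,\|r\|,\qquad\|r\|\le\beta(\rho+\|\Lambda\|).
\]
Since $\eps\le\rho/K$, this gives $\|\Lambda\|\le C\eps$ for large $K$, which is \eqref{loc1}. We now fix $K$, and note that
\begin{equation}\label{l2}
\|\Lambda\|\le C\eps,\qquad\|r\|+\|(\re m_i)_i\|\le C\rho .
\end{equation}

\subsection{Estimation of $\Tr J\chi J$}

For the rest of this section $u=0$. Differentiating \eqref{tap} with respect to $h_k$, we get $(v-J)\chi=1-E$, where
\[
E_{ik}=\partial_ke_i+\Big(\frac1{1-m_i^2}-v\Big)\chi_{ik}.
\]
The bracket is $O(|M||\Lambda_i|)$. By \eqref{e1}, \eqref{rows}, \eqref{small} and \eqref{l2},
\[
\frac1N\sum_{i,k}|E_{ik}|\le\frac{C|M|}{\eta N}\sum_i\big(\eps r_i+|\Lambda_i|\re m_i\big)\le\frac{C\eps\rho|M|}\eta .
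\]
Let $Q=(v-J)^{-1}$. By \eqref{stab} its operator norm is at most $C/(\rho|M|)$. Every row of $J$ has Euclidean norm at most $\sqrt{\beta\delta}$. So all entries of $J^2Q=JQJ$ are bounded by $C\delta/(\rho|M|)$. Consequently
\begin{equation}\label{trace}
\frac1N\big|\Tr J\chi J-\Tr J^2Q\big|=\frac1N\big|\Tr J^2QE\big|\le\frac{C\delta}{\rho|M|}\cdot\frac{\eps\rho|M|}\eta= C\eps^2 .
\end{equation}

\subsection{Identification of the Leading Term}

By \eqref{e2}, \eqref{rows}, \eqref{l2} and \eqref{trace},
\[
\frac1N\sum_ie_i=\frac MN\Tr J\chi J+O(\eps^2\rho)=\frac MN\Tr J^2Q+O(\eps^2|M|).
\]
We also have $L(m_i)-L(M)=v\Lambda_i+O(|M||\Lambda_i|^2)$, and the column sums of $J$ equal $\beta$. Averaging \eqref{eq} over $i$ therefore gives
\[
(v-\beta)(m-M)=-\frac MN\Tr J^2Q+O(\eps^2|M|).
\]
By \eqref{stab},
\begin{equation}\label{lead}
m-M=-\frac{M}{v-\beta}\cdot\frac1N\Tr J^2Q+O(\eps^2/\rho).
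\end{equation}
Finally, $M'=(v-\beta)^{-1}$, so that $v'=2Mv^2/(v-\beta)$. For each eigenvalue $\lambda$ of $J$,
\[
\frac d{dv}\Big(\log\Big(1-\frac\lambda v\Big)+\frac\lambda v\Big)=\frac{\lambda^2}{v^2(v-\lambda)}.
\]
Hence the first term on the right of \eqref{lead} is exactly $\Psi'(h)$. This proves \eqref{loc2}. \qed

\section{Appendix}

\subsection{Lee--Yang Matrices}

Label the basis of $(\mathbb C^2)^{\otimes N}$ by $x\in\{0,1\}^N$, where $x_j=0$ means $\sigma_j^z=1$. Call an invertible matrix $A$ a \emph{Lee--Yang matrix} if the polynomial
\[
P_A(z,z')=\sum_{x,x'}\langle x|A|x'\rangle\prod_jz_j^{x_j}(z_j')^{x'_j}
\]
has no zero in the open unit polydisc. Tensor products with the identity preserve this property. Parts (i)--(iii) of the next lemma are due to Asano \cite{Asano} and to Suzuki and Fisher \cite{SF}. We include the short proofs.

\begin{lem}\label{LYlem}
\begin{itemize}
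\item[(i)] Products of Lee--Yang matrices are Lee--Yang matrices.
\item[(ii)] If $A$ is a Lee--Yang matrix, then $\sum_x\langle x|A|x\rangle\prod_jq_j^{x_j}\ne0$ when all $|q_j|<1$. In particular, $\Tr(Ae^{\sum_jh_j\sigma_j^z})\ne0$ when all $\re h_j>0$.
\item[(iii)] For any nonnegative couplings, $|u|\le1$ and $t\ge0$, the matrix $e^{-tH}$ is Lee--Yang.
\item[(iv)] Let $0<\kappa\le\frac12$, $|s|\le\kappa$, $p\in\{z,+,-\}$ and $\re\tau\ge0$, and let $Y$ be one of $\sigma^z\pm\ii\sigma^x$, $\sigma^z\pm\ii\sigma^y$. Then $e^{\kappa\sigma^z}e^{s\sigma^p}$ and $1+\tau Y$ are Lee--Yang matrices.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $c_0+c_1z+c_2z'+c_3zz'$ has no zero in the bidisc. Putting $z=z'$, we see that $c_0\ne0$ and $|c_3|\le|c_0|$. So $c_0+c_3q\ne0$ for $|q|<1$. Applying this contraction to every pair $(z_j,z_j')$ gives (ii).

For (i), contract the column variables of $P_A$ with the row variables of $P_B$ in the product $P_AP_B$, let $q_j\to1$, and use Hurwitz's theorem. The limit $P_{AB}$ is not identically zero, because $AB$ is invertible.

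By (i), the Trotter formula and Hurwitz's theorem, it suffices to prove (iii) for two spins with a coupling $j>0$, for $t=1$ and $|u|<1$. Put $\alpha=e^{-2j}\cosh2uj$ and $\alpha'=e^{-2j}\sinh2uj$. Then $|\alpha|+|\alpha'|<1$ and
\[
e^{-j}P_{e^{-H}}=(1+\alpha z_2z_2'+\alpha'z_2z_1')+z_1(z_2z_1'z_2'+\alpha z_1'+\alpha'z_2').
\]
The first bracket has no zero in the closed polydisc, and on the torus the two brackets have equal modulus. By the maximum principle the second is dominated by the first. This proves (iii).

For $e^{\kappa\sigma^z}e^{s\sigma^p}$ the claim is clear if $p=z$. If $p=\pm$, it follows from $|s|+e^{-2\kappa}\le1$.

For $Y=\sigma^z+\ii\sigma^x$ we have $\det(1+\tau Y)=1$ and
\[
P_{1+\tau Y}=(1+\ii z)(1+\ii z')\Big(\tau+\frac12\,\frac{1-\ii z}{1+\ii z}+\frac12\,\frac{1-\ii z'}{1+\ii z'}\Big).
\]
The last factor has positive real part. The other three matrices $Y$ are conjugates of this one by diagonal unitary matrices.
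\end{proof}

\begin{cor}\label{disc}
For any nonnegative couplings and $\re h_j>0$, the magnetization $m_i(\mathbf h)$ lies in the closed disc with diameter $[\tanh\re h_i,\coth\re h_i]$.
\end{cor}

\begin{proof}
By (ii) and (iii), $Z=e^{h_i}(c_0+c_3e^{-2h_i})$, where $c_0\neq0$ and $|c_3|\le|c_0|$, and these coefficients do not depend on $h_i$. So $m_i=(1-\zeta)/(1+\zeta)$ with $|\zeta|\le e^{-2\re h_i}$.
\end{proof}

\subsection{Auxiliary Inequalities for Functions with Positive Real Part}

\begin{lem}\label{harnack}
Let $f$ be analytic with $\re f\ge0$.
\begin{itemize}
\item[(a)] If $f(s)=\sum_kf_ks^k$ on the disc $|s|<R$, then $|f_k|\le2R^{-k}\re f(0)$ for $k\ge1$, and
\[
|f(s)-f(0)|\le\frac{2|s|}{R-|s|}\re f(0).
\]
\item[(b)] If $f$ is defined on the right half-plane, then for fixed $\theta$ the function $\eta\re f$ is nondecreasing in $\eta$, while $\re f/\eta$ and $|f|/\eta$ are nonincreasing. For $\eta<\tilde\eta$,
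\[
|f(\eta+\ii\theta)-f(\tilde\eta+\ii\theta)|\le\frac{\tilde\eta}\eta\re f(\tilde\eta+\ii\theta).
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Carath\'eodory's inequality. The Schwarz--Pick lemma gives $|f'|\le\re f/\eta$, which implies the monotonicity statements. Hence
\[
|f'(t+\ii\theta)|\le\tilde\eta\,t^{-2}\re f(\tilde\eta+\ii\theta)\qquad\text{for }t\le\tilde\eta,
\]
and it remains to integrate in $t$.
\end{proof}

\subsection{Auxiliary Bounds for the Curie--Weiss Function}

\begin{lem}\label{cw}
We have $\beta|a|<1$ for all $\eta>0$. For $0<\eta\le1$ we have $|M|\le C$, $|a|\ge c$ and $\eta\le C\rho$. Moreover, with $v=1/a$,
\begin{align}
|v-\lambda|&\ge c\rho|M|&&\text{for }\lambda\in[-\beta,\beta],\label{stab}\\
\re M(\eta+\ii\theta)&\le C\re M(\tilde\eta+\ii\theta)&&\text{for }\eta\le\tilde\eta\le1,\label{qmono}\\
|1-\beta|&\le\eta/\rho+C|M|^2.\label{noncrit}
\end{align}
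In particular, $|M|+\eta/\rho\ge c$ if $\beta\ne1$.
\end{lem}

\begin{proof}
Let $w=h+\beta M$ and $\xi=\re w=\eta+\beta\rho$. Since $a=\cosh^{-2}w$, the real part of \eqref{CW} reads
\begin{equation}\label{repart}
\rho=\frac12|a|\sinh2\xi,\qquad\text{that is,}\qquad\beta|a|=\Big(1-\frac\eta\xi\Big)\frac{2\xi}{\sinh2\xi}<1 .
\end{equation}
Hence $|M|^2\le1+1/\beta$. For $\eta\le1$ it follows that $\xi\le C$ and $|a|\ge\cosh^{-2}\xi\ge c$. So $c\rho\le\xi\le C\rho$ and $\eta\le C\rho$.

By \eqref{repart}, $|v-\lambda|\ge|v|-\beta\ge c\rho^2$. Also
\[
|v-\lambda|\ge|\im v|=2\rho|\im M||v|^2\ge c\rho|\im M| .
\]
These two bounds give \eqref{stab}.

Differentiating \eqref{CW} gives $M'=(v-\beta)^{-1}$. As $|v|>\beta$, we have $\re M'\ge-1/(2\beta)$. Thus
\[
\re M(\eta+\ii\theta)\le\re M(\tilde\eta+\ii\theta)+\frac{\tilde\eta}{2\beta}.
\]
Since $\tilde\eta\le C\re M(\tilde\eta+\ii\theta)$, this proves \eqref{qmono}.

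Finally, if $|M|\le\frac12$, then \eqref{repart} gives $\xi=\rho(1+O(|M|^2))$, and so $\eta/\rho=1-\beta+O(|M|^2)$. If $|M|>\frac12$, then \eqref{noncrit} is trivial.
\end{proof}

\end{document}
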